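\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bb}{\mathbf b}
\newcommand{\oX}{\overline X}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Normal forms of Frobenius modules]{On normal forms of Frobenius modules with reductive structure group}
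\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive group over $\F_q$, we determine the Bruhat cells that meet every Frobenius conjugacy class over every field containing $\overline{\F}_q$. Among groups with irreducible root system, the cyclic vector theorem holds only in split type $A$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $k$ is an algebraic closure of $\F_q$, and $K$ denotes a field containing $k$. Let $G$ be a connected reductive group defined over $\F_q$, with Frobenius endomorphism $F$. We fix an $F$-stable Borel subgroup $B$ and an $F$-stable maximal torus $T\subset B$. The Weyl group is denoted by $W$, its Bruhat order by $\le$, and its longest element by $w_0$.

Two elements $g,g'\in G(K)$ are \emph{$F$-conjugate} if $g'=h\inv gF(h)$ for some $h\in G(K)$. The same term is used in $W$. The $F$-conjugacy classes in $\GL_n(K)$ are the \'etale Frobenius modules of rank $n$ over $K$, or equivalently the $n$-dimensional Galois representations of $K$ over $\F_q$. We call $w\in W$ \emph{universal} if, for every $K$, each element of $G(K)$ is $F$-conjugate to an element of the cell $BwB$.

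The cyclic vector theorem says that each element of $\GL_n(K)$ is $F$-conjugate to a companion matrix. Hence a Coxeter element is universal for $\GL_n$. Steinberg's cross-section~\cite{St} extends companion matrices to other groups, and it again lies in the cell of a Coxeter element. Elkies~\cite{El} found families of additive polynomials with linear and symplectic Galois groups, and identified the resulting coverings with Deligne--Lusztig varieties. Matzat~\cite{Ma} and Albert and Maier~\cite{AM} used Frobenius modules to construct such polynomials for further groups of Lie type.

It is natural to ask whether these normal forms reach every Frobenius module and, if they do not, which cells do. For connections in characteristic $0$, the corresponding normal form is an oper. It exists for every reductive group over a Laurent series field, by Frenkel and Zhu~\cite{FZ}, and for irreducible connections over the function field of a curve, by Arinkin~\cite{Ar}. For Frobenius modules, some negative cases follow from counting parameters. For example, if $q$ is odd, then $\Sp_{2n}(\F_q)$ contains a product of $n$ quaternion groups, so its essential dimension is $2n$ by~\cite{KM}, and no family with $n$ parameters is generic. This count says nothing about the cells of length between $2n$ and $n^2$.

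Our main result answers the question for all $G$, $q$ and $w$.

\begin{theorem}\label{thm:main}
For $w\in W$, the following are equivalent.
\begin{itemize}
\item[(i)] The element $w$ is universal.
\item[(ii)] The generic point of $G$ is $F$-conjugate, over the function field $k(G)$, to an element of the closure of $BwB$.
\item[(iii)] Every $F$-conjugacy class of $W$ contains an element $v\le w$.
\end{itemize}
\end{theorem}

By a \emph{Coxeter element} we mean a product of simple reflections, one from each $F$-orbit.

\begin{corollary}\label{cor:main}
Assume that the root system of $G$ is irreducible.

{\rm (1)} A Coxeter element is universal if and only if $G$ is of split type $A$.

{\rm (2)} The only universal element is $w_0$ if $G$ is of type
$$
A_1,\ B_n,\ C_n,\ D_{2m},\ E_7,\ E_8,\ F_4,\ G_2,\ {}^2\!A_n,\ {}^2\!D_{2m+1}\ \text{or}\ {}^2\!E_6 .
$$
\end{corollary}

The method also compares two arbitrary cells. We write $w\preceq w'$ if a reduced word for $w$ can be turned into a subword of a reduced word for $w'$ by braid moves, by the relation $ss=s$, and by $F$-twisted cyclic shifts (Definition~\ref{def:moves}).

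\begin{theorem}\label{thm:order}
Let $q\ge 3$. Then $w\preceq w'$ holds if and only if, for every $K$, each $F$-conjugacy class of $G(K)$ that meets $\overline{BwB}$ also meets $\overline{Bw'B}$.
\end{theorem}

The moves above define the cocenter of the $0$-Hecke algebra, which He~\cite{He15} studied together with this order. On cuspidal classes, Adams, He and Nie~\cite{AHN} related the order to the closure order of unipotent classes. Theorem~\ref{thm:order} interprets it in terms of rational points.

\medskip
The proofs run as follows. An element $g$ has an $F$-conjugate in $BwB$ exactly when a twisted form $X_g(w)$ of the Deligne--Lusztig variety has a $K$-point. The reduction steps of Deligne and Lusztig~\cite[Section 1]{DL} preserve density of $K$-points, and $X_g(w_0)$ is open in the flag variety. This gives the universal elements. For the converse, we attach a finite solvable subgroup of $G(\F_q)$ to each element of minimal length in its class, and we twist by the generic torsor of this subgroup. A rational point then yields a fixed point, by an argument of Koll\'ar and Szab\'o~\cite[Appendix]{RY}, and we list the fixed points. The theory of minimal length elements shows that the two bounds agree. The general relation between versality and points on twisted varieties is explained in~\cite{DR}.

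\medskip
Section~\ref{sec:weyl} contains the combinatorics that we need. In \S\ref{sec:DL} we follow rational points through the reduction steps, and in \S\ref{sec:fixed} we construct the obstructions. The results stated above are proved in \S\ref{sec:proof}.

\section{Preliminaries on Weyl groups}\label{sec:weyl}

The results of this section are in substance contained in~\cite{He07,He15}. We derive them from Theorem~\ref{thm:GP} in the form in which they will be used.

Let $S\subset W$ be the set of simple reflections, and $\ell$ the length function. A \emph{word} is a finite sequence $\bs=(s_1,\dots,s_r)$ in $S$, and a \emph{subword} is a subsequence. We denote by $d(\bs)\in W$ the Demazure product of $\bs$. Recall that the products of the subwords of $\bs$ are exactly the elements $v\le d(\bs)$, and that each such $v$ has a reduced expression that is a subword of $\bs$.

\begin{definition}\label{def:moves}
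Let $\approx$ be the equivalence relation on words generated by the following moves.
\begin{itemize}
\item[(M1)] Replace a block of consecutive letters that is a reduced expression by another reduced expression of the same element.
\item[(M2)] Replace a block $(s,s)$ by $(s)$.
\item[(M3)] Replace $(s_1,s_2,\dots,s_r)$ by $(s_2,\dots,s_r,F(s_1))$.
\end{itemize}
We write $\bt\preceq\bs$ if $\bt$ is equivalent to a subword of $\bs$. These notions apply to elements of $W$ through their reduced expressions.
\end{definition}

The moves (M1) and (M2) preserve $d(\bs)$, and they suffice to turn $\bs$ into a reduced expression of $d(\bs)$. Let $\Cl(\bs)$ be the set of $F$-conjugacy classes of products of subwords of $\bs$. Let $\supp(\bs)$ be the smallest $F$-stable subset of $S$ that contains the letters of $\bs$.

\begin{lemma}\label{lem:invariants}
If $\bs\approx\bs'$, then $\supp(\bs)=\supp(\bs')$, $\Cl(\bs)=\Cl(\bs')$, and each subword of $\bs$ is equivalent to a subword of $\bs'$.
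\end{lemma}

\begin{proof}
The statement on supports is clear. For the others, it is enough to treat one move or its inverse.

The moves (M1) and (M2) and their inverses replace a block $\bb$ by a block $\bb'$ with $d(\bb)=d(\bb')$. The subwords of $\bb$ and of $\bb'$ therefore have the same set of products. A subword $\bt$ of $\bb$ satisfies $d(\bt)\le d(\bb')$, so (M1) and (M2) turn it into a subword of $\bb'$.

In the case of (M3), a subword that omits the moved letter is a subword of both words. The other subwords correspond to each other by (M3), and their products $sv$ and $vF(s)$ are $F$-conjugate.
\end{proof}

Thus $\preceq$ is a transitive relation on equivalence classes, and $v\le w$ implies $v\preceq w$.

An element of $W$ is \emph{minimal} if it has the least length in its $F$-conjugacy class. A class is \emph{cuspidal} if it meets no parabolic subgroup $W_I$ with $I\subsetneq S$ and $F(I)=I$. We write $v\to v'$ if $v'$ is reached from $v$ by steps $x\mapsto sxF(s)$, with $s\in S$, none of which increases the length. The next theorem is due to Geck and Pfeiffer~\cite{GP}, Geck, Kim and Pfeiffer~\cite{GKP}, and He~\cite[Section 7]{He07}. See also~\cite{HN}.

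\begin{theorem}\label{thm:GP}
{\rm (1)} For every $v\in W$, there is a minimal element $u$ with $v\to u$.

{\rm (2)} Let $u$ be minimal with $\supp(u)=S$. Then the class of $u$ is cuspidal, and $u\to u'$ holds for every minimal element $u'$ of this class.
\end{theorem}

\begin{lemma}\label{lem:order}
{\rm (1)} If $v\to v'$, then $v'\preceq v$. If moreover $\ell(v)=\ell(v')$, then $v\approx v'$.

{\rm (2)} Every word is equivalent to a minimal element.

{\rm (3)} If $v\preceq v'$ and $v'\preceq v$, then $v\approx v'$.
\end{lemma}

\begin{proof}
(1) We may assume $v'=svF(s)\ne v$. If the length drops, then $v'\le v$. If it does not, then $\ell(sv)\ne\ell(vF(s))$ by~\cite[Lemma 1.6.4]{DL}, so one of these two numbers is $\ell(v)-1$. Hence $v$ and $v'$ have reduced expressions related by (M3).

(2) We use induction on the length of the word, which we may take to be a reduced expression of some $v$. Suppose that $v$ is not minimal. By Theorem~\ref{thm:GP}(1) and part (1), it is equivalent to a word $(s,\bb,F(s))$ of the same length. We have
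$$
(s,\bb,F(s))\approx(\bb,F(s),F(s))\approx(\bb,F(s)),
$$
and the last word is shorter.

(3) By (2), we may assume that $v$ and $v'$ are minimal. Choose a subword $\bt\approx v$ of a reduced expression of $v'$. The class of $v$ belongs to $\Cl(\bt)$, so $\bt$ has at least $\ell(v)$ letters. Hence $\ell(v)\le\ell(v')$. By symmetry the lengths are equal, and $\bt$ is the whole word.
\end{proof}

Let $\delta$ be the automorphism of finite order of the character lattice $X^*(T)$ defined by $\chi\circ F=q\,\delta\inv\chi$. It preserves the positive roots, and $\delta w\delta\inv=F(w)$ for $w\in W$. For $J\subset S$, let $\Phi_J$ be the corresponding root system and $V_J$ its real span.

\begin{lemma}\label{lem:cuspidal}
Let $u$ be minimal, and put $J:=\supp(u)$.

{\rm (1)} For every $x\in W_J$, we have $u\preceq x\inv uF(x)$.

{\rm (2)} The map $u\delta$ fixes no non-zero vector of $V_J$.
\end{lemma}

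\begin{proof}
The element $u$ is also minimal in $W_J$, so Theorem~\ref{thm:GP} applies to it in $W_J$. There is a minimal element $u'$ of its class in $W_J$ with $x\inv uF(x)\to u'$, and we have $u\to u'$. Now (1) follows from Lemma~\ref{lem:order}(1).

Suppose that $u\delta$ fixes a non-zero $\lambda\in V_J$. Choose $x\in W_J$ such that $\mu:=x\inv\lambda$ is dominant for $\Phi_J$. Then $x\inv uF(x)\,\delta\mu=\mu$. Since $\delta\mu$ is dominant too, we get $\delta\mu=\mu$, and $x\inv uF(x)$ fixes $\mu$. The stabilizer of $\mu$ in $W_J$ is $W_I$ for an $F$-stable $I\subsetneq J$. This contradicts cuspidality.
\end{proof}

\section{Twisted Deligne--Lusztig varieties}\label{sec:DL}

Let $\BB:=G/B$. We write $\pos(aB,bB)=w$ if $a\inv b\in BwB$. For $g\in G(K)$, let $F_g$ be the endomorphism $x\mapsto gF(x)$ of $\BB_K$. It is bijective on geometric points, and
$$
\pos(F_g x,F_g y)=F(\pos(x,y)).
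$$
We define $K$-varieties
$$
X_g(w):=\{x\mid \pos(x,F_gx)=w\},\qquad
\oX_g(w):=\{x\mid \pos(x,F_gx)\le w\}.
$$
The second is projective. Since $G(K)\to\BB(K)$ is surjective, $g$ is $F$-conjugate to an element of $BwB$ if and only if $X_g(w)$ has a $K$-point. The same holds for $\overline{BwB}$ and $\oX_g(w)$.

For a word $\bs=(s_1,\dots,s_r)$, we put
$$
X_g(\bs):=\{(x_0,\dots,x_r)\mid \pos(x_{i-1},x_i)=s_i\ \text{for all $i$},\ \ x_r=F_gx_0\}.
$$
This variety is smooth of pure dimension $r$. Indeed, the variety of all chains of type $\bs$ is smooth of relative dimension $r$ over $\BB$ through $x_r$, and the differential of $F_g$ is zero. A chain of reduced type is determined by its two ends, and depends algebraically on them~\cite[Section 1]{DL}. In particular, $X_g(\bs)\cong X_g(w)$ if $\bs$ is a reduced expression of $w$. By Lang's theorem, $X_g(w)$ is not the empty variety.

\begin{proposition}\label{prop:transfer}
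Suppose that $\bs\approx\bs'$.

{\rm (1)} The $K$-points are dense in $X_g(\bs)$ if and only if they are dense in $X_g(\bs')$.

{\rm (2)} The variety $\oX_g(d(\bs))$ has a $K$-point if and only if $\oX_g(d(\bs'))$ has one.
\end{proposition}

\begin{proof}
We may assume that $\bs'$ arises from $\bs$ by one move. The move (M3) has finite order on the words of a given length. For this move it therefore suffices to pass from $\bs$ to $\bs'$.

(1) The move (M1) does not change the variety. For (M3), we use the $K$-morphism
\begin{equation}\label{eq:shift}
X_g(\bs)\to X_g(\bs'),\qquad (x_0,\dots,x_r)\mapsto(x_1,\dots,x_r,F_gx_1).
\end{equation}
It is surjective, because $F_g$ is. So it maps a dense set of $K$-points to a dense set of $K$-points.

For (M2), suppose that $s_i=s_{i+1}$. The points $x_{i-1},x_i,x_{i+1}$ lie in one fiber of the Zariski locally trivial $\mathbb P^1$-bundle on $\BB$ attached to $s_i$. The locus $x_{i-1}=x_{i+1}$ is fibered in curves over the variety of the word with both letters removed, and so has dimension $r-1$. Its complement $Y$ is therefore dense in $X_g(\bs)$. Forgetting $x_i$ exhibits $Y$ as the complement of two disjoint sections in a Zariski locally trivial $\mathbb P^1$-bundle over $X_g(\bs')$. Since $K$ is infinite, the assertion follows.

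(2) Only (M3) can change $d(\bs)$. A $K$-point of $\oX_g(d(\bs))$ gives a $K$-point of $X_g(\bt)$ for a reduced subword $\bt$ of $\bs$. If $\bt$ omits the first letter of $\bs$, put $\bt':=\bt$. Otherwise let $\bt'$ be the result of applying (M3) to $\bt$. In both cases $\bt'$ is a subword of $\bs'$, and $X_g(\bt')$ has a $K$-point, in the second case by~\eqref{eq:shift}. The first entry $x$ of this point satisfies $\pos(x,F_gx)\le d(\bt')\le d(\bs')$.
\end{proof}

\section{Fixed points of solvable subgroups}\label{sec:fixed}

In this section, $u$ is a minimal element of $W$, and $J:=\supp(u)$. We assume that
\begin{equation}\label{eq:hyp}
q\ge 3\qquad\text{or}\qquad u\approx w_0 .
\end{equation}
Let $P=LU$ be the standard parabolic subgroup of type $J$, with Levi subgroup $L\supset T$ and unipotent radical $U$. By Lang's theorem, there is an $h\in L(k)$ such that $\dot u:=h\inv F(h)$ normalizes $T$ and represents $u$. The torus $T_u:=hTh\inv$ is $F$-stable. We put
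$$
R:=T_u\,U\qquad\text{and}\qquad H:=R^F=T_u^F\,U^F .
$$

\subsection{Fixed points on the flag variety}

\begin{lemma}\label{lem:U}
Every point of $\BB(k)$ fixed by $U^F$ lies in $P/B$.
\end{lemma}

\begin{proof}
The \emph{level} of a root is the sum of its coefficients at the simple roots outside $J$. Let $M$ be the quotient of $U$ by the product of the root subgroups of level $\ge2$. It is a vector group, the direct sum of the root subgroups of level $1$. The group $P$ acts linearly on $M$ by conjugation, and $F$ acts by a $q$-semilinear bijection. Hence $M^F$ spans $M$. By Lang's theorem, $U^F$ maps onto $M^F$.

A point outside $P/B$ has the form $a\dot vB$, where $a\in P$, and where $v\ne1$ is the shortest element of $W_Jv$. Choose a simple root $\alpha$ with $v\inv\alpha<0$. It lies outside $J$. The group $U\cap\dot vB\dot v\inv$ is a product of root subgroups, among which $U_\alpha$ does not occur. Its image in $M$ is thus a proper subspace. The same is then true for its conjugate by $a$, which is the stabilizer in $U$ of our point. This stabilizer cannot contain $U^F$.
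\end{proof}

\begin{lemma}\label{lem:T}
No root in $\Phi_J$ is trivial on $h\inv T_u^Fh$.
\end{lemma}

\begin{proof}
The group in question is the kernel of the \'etale isogeny $t\mapsto \dot uF(t)\dot u\inv t\inv$ of $T$. This isogeny acts on characters as $q\tau-1$, where $\tau:=(u\delta)\inv$. Suppose that $\alpha\in\Phi_J$ is trivial on the kernel. Then
$$
\alpha=(q\tau-1)x\qquad\text{for some non-zero $x\in X^*(T)$.}
$$
Let $V'$ be the span of the $F$-orbit of the irreducible component of $\Phi_J$ containing $\alpha$. Since $q\tau-1$ is invertible over $\mathbb Q$ and preserves $V'$, we have $x\in V'$. By Lemma~\ref{lem:cuspidal}(2), the vector $y:=\tau x-x$ is not zero. Both $x$ and $y$ are weights of the root system in $V'$.

We give $V'$ the invariant inner product for which long roots have square length $2$. The map $\tau$ is an isometry, and therefore
\begin{equation}\label{eq:norm}
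2\ge|\alpha|^2=(q-1)^2|x|^2+q\,|y|^2 .
\end{equation}
The least square length of a non-zero weight is $1/2$ in the types $A_1$ and $C_n$ (including $B_2$), it is $2/3$ in the types $A_2$ and $G_2$, and it is at least $3/4$ otherwise. Thus~\eqref{eq:norm} forces $q=2$ and leaves two cases. By~\eqref{eq:hyp}, we now have $u\approx w_0$, and so $J=S$.

{\it The types $A_1$ and $C_n$.} The weight lattice is $\Z^N$, with $|(a_i)|^2=\frac12\sum a_i^2$. By~\eqref{eq:norm} we have $|\alpha|^2\ge3/2$, so $\alpha$ is long and lies in $2\Z^N$. Then $x=\alpha-2y$ lies in $2\Z^N$. Hence $|x|^2\ge2$, which contradicts~\eqref{eq:norm}.

{\it The types $A_2$ and $G_2$.} Here $|x|^2=|y|^2=2/3$. So $x$ lies in a single component, and $(x,\tau x)=1/3\ne0$. This component is therefore $F$-stable. If it is of type $A_2$ and $\delta$ acts trivially on it, then $y$ belongs to the root lattice, which is impossible. Otherwise its longest element $w'$ satisfies $w'\delta=-1$ on $V'$. Every $F$-conjugate of $w_0$ then has the component $w'$ in this factor of $W$. Since $\Cl(u)=\Cl(w_0)$, one of these conjugates is $\le u$, so the component of $u$ is $w'$ as well. We obtain $\tau=-1$ on $V'$ and $y=-2x$, a contradiction.
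\end{proof}

\begin{corollary}\label{cor:fixed}
If $z\in\BB(k)$ is fixed by $H$, then $u\preceq\pos(z,Fz)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:U}, the point $h\inv z$ lies in a Bruhat cell $B\dot xB/B$ with $x\in W_J$. This cell is $T$-isomorphic to a vector space whose weights are in $\Phi_J$. By Lemma~\ref{lem:T}, only its origin is fixed by $h\inv T_u^Fh$. Hence $z=h\dot xB$, and $\pos(z,Fz)=x\inv uF(x)$. Lemma~\ref{lem:cuspidal}(1) completes the proof.
\end{proof}

\subsection{A Frobenius module attached to $u$}

\begin{proposition}\label{prop:test}
There exist a field $K$ and an element $g\in G(K)$ with the following properties.
\begin{itemize}
\item[(a)] The variety $X_g(u)$ has a $K$-point.
\item[(b)] If $\oX_g(w)$ has a $K$-point, then $u\preceq w$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V$ be a faithful representation of $H$ over $k$, and put $K:=k(V)^H$. The $H$-torsor $k(V)/K$ induces an $R$-torsor over $K$. It is trivial, because $R$ is a successive extension of copies of $\mathbb G_a$ and $\mathbb G_m$. Thus there is an $H$-equivariant rational map
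$$
r:V\dashrightarrow R,
$$
where $H$ acts on $R$ by left translations. The element $g:=r\inv F(r)$ is $H$-invariant, and so lies in $R(K)$.

The group $R$ fixes the point $x_0:=hB$. Hence
$$
\pos(x_0,gFx_0)=\pos(g\inv x_0,Fx_0)=\pos(x_0,Fx_0)=u,
$$
which proves (a).

Let $x$ be a $K$-point of $\oX_g(w)$. Since $\pos(rx,F(rx))=\pos(x,gFx)$, the product $rx$ is an $H$-equivariant rational map from $V$ to the projective $k$-variety $\oX_1(w)$. We now use the argument of~\cite[Appendix]{RY}. The normal subgroup $U^F$ of $H$ is a $p$-group, where $p$ is the characteristic, and the quotient is abelian. So there is a complete flag
$$
V=V_0\supset V_1\supset\dots\supset V_N=\{0\}
$$
of $H$-stable subspaces. A rational map from $V_i$ to a projective variety is defined at the generic point of the divisor $V_{i+1}$, and the restriction of an equivariant map is equivariant. After $N$ restrictions we obtain an $H$-fixed point $z\in\oX_1(w)$. By Corollary~\ref{cor:fixed}, we have $u\preceq\pos(z,Fz)\le w$. This proves (b).
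\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that $w\preceq w'$, and choose a subword $\bt\approx w$ of a reduced expression of $w'$. If $\oX_g(w)$ has a $K$-point, then so does $\oX_g(d(\bt))$, by Proposition~\ref{prop:transfer}(2). The latter variety is contained in $\oX_g(w')$.

For the converse, choose a minimal element $u\approx w$, and take $K$ and $g$ from Proposition~\ref{prop:test}. By (a) and Proposition~\ref{prop:transfer}(2), the variety $\oX_g(w)$ has a $K$-point. By assumption, $\oX_g(w')$ has one too. Now (b) gives $w\approx u\preceq w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that each of the three conditions is equivalent to
\begin{itemize}
\item[(iv)] $w\approx w_0$.
\end{itemize}
We fix a minimal element $u\approx w_0$. It has support $S$. Since $w\preceq w_0$ always holds, Lemma~\ref{lem:order}(3) shows that (iv) is equivalent to $u\preceq w$.

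The implication (i)$\Rightarrow$(ii) is trivial.

Assume (ii), and let $g\in G(K)$ be arbitrary. The closed subvariety
$$
Z:=\{(a,x)\in G\times\BB\mid \pos(x,aFx)\le w\}
$$
is projective over $G$, and it has a rational section by (ii). Since $g$ is a smooth $K$-point of $G_K$, the function field $K(G)$ has a valuation with center $g$ and residue field $K$. Specializing the section along this valuation gives a $K$-point of $\oX_g(w)$. We apply this to the pair $(K,g)$ of Proposition~\ref{prop:test}, and obtain $u\preceq w$. Thus (ii) implies (iv).

Assume (iv). For any $g\in G(K)$, the variety $X_g(w_0)$ is open in the rational variety $\BB_K$, so its $K$-points are dense. By Proposition~\ref{prop:transfer}(1), the $K$-points are dense in the non-empty variety $X_g(w)$. Thus (iv) implies (i).

Condition (iii) says that $\Cl(w)=\Cl(w_0)$, so it follows from (iv) by Lemma~\ref{lem:invariants}. Conversely, (iii) provides an $F$-conjugate $v$ of $u$ with $v\le w$. Lemma~\ref{lem:cuspidal}(1) gives $u\preceq v\preceq w$, which is (iv).
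\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The map $\theta:=-w_0\delta$ is a diagram automorphism of the root system. Let $N$ be the number of positive roots that it fixes. If $v$ is $F$-conjugate to $w_0$, then $v\delta$ is conjugate to $-\theta$, and so sends $N$ positive roots to their negatives. Hence $\ell(v)\ge N$. By Theorem~\ref{thm:main}, every universal element has length at least $N$.

The types listed in (2) are those with $\theta=1$. In these types $N=\ell(w_0)$, and (2) follows.

Apart from split type $A$, there remain three cases. If $\theta$ is an involution of $D_n$ with $n\ge4$, then $N=(n-1)(n-2)>n$. For split $E_6$, we have $N=12$. For ${}^3\!D_4$, we have $N=3$, while $S$ has two $F$-orbits. In these cases, and in all types of (2) other than $A_1$, a Coxeter element has length less than $N$. It is therefore not universal.

In split type $A$, the cycle type of a product of distinct simple reflections does not depend on their order, and every cycle type arises in this way. Hence each Coxeter element satisfies (iii).
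\end{proof}

\begin{remark}
Let $u\approx w_0$ be minimal. Every class other than that of $u$ contains an element $v<u$. So the class of $u$ is the unique class whose minimal length is greatest, and its minimal elements are exactly the shortest universal elements. They can be read from the tables in~\cite{GKP,GP}.
\end{remark}

\begin{remark}
Let $G$ be $\Sp_{2n}$ or $\SU_n$. All $G$-torsors over $K$ are trivial, so the $F$-conjugacy classes in $G(K)$ correspond bijectively to the $G(\F_q)$-torsors over $K$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:main}(2), the generic fiber of the Lang covering is not obtained by specialization from any subvariety of $G$ that misses the big cell. In particular, the coverings attached to Coxeter elements, such as the symplectic ones in~\cite{El}, are not versal for $\Sp_{2n}$ with $n\ge2$ or for $\SU_n$ with $n\ge3$, whatever the value of $q$.
\end{remark}

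\end{document}
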